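\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\Qlb{\mathbb{Q}_\ell^{\mathrm{al}}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fs{\mathfrak{s}}
\newcommand\cris{\mathrm{cris}}

\begin{document}
\title[Tate classes over function fields]{Tate Classes on Abelian Varieties over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

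Milne (1999, 2001) showed that the Tate classes on abelian varieties over finite fields can be built from divisor classes and reductions of Hodge classes. The recent proof of the Hodge conjecture for abelian varieties of CM-type (OpenAI 2026) therefore gives the Tate conjecture for all abelian varieties over finite fields. Over function fields of characteristic $p$ much less is known; for fourfolds see Broe and Jiang 2026. It is natural to ask whether Milne's theorem persists over these fields, so that the Tate conjecture for abelian varieties in characteristic $p$ would again reduce to the Hodge conjecture for abelian varieties.

We prove that it does not. Over every algebraically closed field of odd characteristic other than $\F_p^{\mathrm{al}}$, there is a Tate class of codimension $2$ on an abelian variety that cannot be built from divisors and Hodge classes, whatever auxiliary abelian varieties and lifts are used (Theorem 1.1). The class identifies a piece of the third cohomology group of one abelian variety with the first cohomology group of another.

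We do not know whether this class is algebraic, and we neither prove nor disprove the Tate conjecture over function fields. In low dimension, however, we construct correspondences of the same kind by a method special to characteristic $p$. If $\dim A\leq5$ and the slopes of $H^3(A)$ lie in $[1,2]$, then an algebraic cycle identifies $H^3(A)$ with a twist of the $H^1$ of an abelian variety, as the generalized Tate conjecture predicts (Theorem 1.5). Both theorems are unconditional, and neither uses the theorem on CM abelian varieties.

Section 1 contains the statements and Section 2 the proofs. The results that we quote are collected in Appendix A. Appendix B constructs $p$-divisible groups from isocrystals.

\section{Statements}

Fix primes $\ell\neq p$, an algebraic closure $\F$ of $\F_p$, and a supersingular elliptic curve $E$ over $\F$. Let $k\supset\F$ be an algebraically closed field. We write $H^r(C)$ for $H^r(C,\Q_\ell)$. Algebraic cycles have rational coefficients.

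An abelian variety $C$ over $k$ has a model over a finitely generated subfield $K$. A \emph{Tate class} is an element of $H^{2r}(C)(r)$ fixed by an open subgroup of the absolute Galois group of $K$. We let $\fg(C)$ be the Lie algebra, over $\Qlb$, of the Zariski closure of the image of this group in $\mathrm{GL}(H^1(C))$. It does not depend on the model, and it is reductive by the theorem of Zarhin and Mori (Moret-Bailly 1985a, XII). Whenever a Lie algebra acts on a cohomology group, the coefficients are extended to $\Qlb$.

A \emph{lift} of $C$ is an abelian scheme over a valuation ring, with algebraically closed fraction field of characteristic zero and residue field containing $k$, whose special fibre is the base change of $C$. The Hodge classes on the generic fibre, in the sense of Deligne 1982, specialize to classes on $C$. Consider the smallest family of $\Q_\ell$-subalgebras
\[
\mathcal H(C)\subset\bigoplus_rH^{2r}(C)(r),
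\]
indexed by all abelian varieties $C$ over $k$, that contains the divisor classes and the specializations of the Hodge classes on all lifts, and is stable under $f^*$ and $f_*$ for all morphisms $f$. We say that its elements are \emph{of Hodge origin}. The Hodge conjecture for abelian varieties would make them all $\Q_\ell$-linear combinations of algebraic classes. For $k=\F$, the argument of Milne 1999, \S\S6--7, shows that every Tate class is of Hodge origin.

\begin{theorem}
Assume that $p$ is odd and that $k\neq\F$. Then there is an abelian variety $C$ over $k$, with a model over a global function field, and a Tate class in $H^4(C)(2)$ that is not of Hodge origin.
\end{theorem}

The proof has two parts. The first finds an extra symmetry of the classes of Hodge origin. Let $m\geq4$, let $\fs=\mathfrak{so}_{2m+1}$ over $\Qlb$, and let $V$ and $S$ be its standard and spin representations. We say that an abelian variety $A$ over $k$ is \emph{of spin type} if it has positive $p$-rank, $\fg(A)$ is the sum of $\fs$ and the scalars, and $H^1(A)$ is a sum of copies of $S$.

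Fix such an $A$. For any $C$, the reductive algebra $\fg(A\times C)$ maps onto $\fg(A)$, and so has a unique simple ideal mapping isomorphically onto $\fs$. Thus $\fs$ acts on $H^1(C)$, functorially in $C$, and it kills all Tate classes. Write
\[
H^1(C)=H^1(C)'\oplus H^1(C)'',
\]
where the first summand is the $S$-isotypic component and the second is the sum of the other isotypic components. Let $\fs\times\fs$ act with its first factor on the first summand and its second factor on the second. Extend this action to $H^*(C)$ by derivations, and let it be trivial on Tate twists.

\begin{theorem}
Let $A$ be of spin type. For every abelian variety $C$ over $k$, the classes of Hodge origin on $C$ are killed by $\fs\times\fs$.
\end{theorem}

The second part finds a Tate class without this symmetry.

\begin{theorem}
Let $p$ be odd and $m\geq4$. Over the algebraic closure of $\F_p(t)$ there exist an abelian variety $A$ of spin type and an abelian variety $B$ such that $H^1(B)\approx V\oplus V$ as an $\fs$-module, and such that Clifford multiplication $V\to\End(H^1(A))$ defines a Tate class
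\[
c\in H^1(A)\otimes H^1(A)\otimes H^1(B)\otimes H^1(E)(2)\subset H^4(A^2\times B\times E)(2).
\]
The class $c$ is not killed by $\fs\times\fs$.
\end{theorem}

\begin{remark}
(a) B\"ultel (2005) constructed abelian varieties in characteristic $p$ whose monodromy representations cannot occur in characteristic zero. This alone does not give Theorem 1.1. Already over $\F$, a class of Hodge origin may need several lifts for its construction, and so one has to control all lifts of all abelian varieties together.

(b) The variety $A$ is a Kuga--Satake variety. To obtain $B$, we first construct it along a curve in the supersingular locus of a Shimura variety, and then extend it to a surface. The idea of extending an abelian scheme from an ample curve by means of its $p$-divisible group appears in Krishnamoorthy and P\'al 2021.
\end{remark}

\subsection*{Algebraic cycles}
From now on in this section, $p$ may be $2$. The slopes of $H^3(A)$ are the sums of three of the $2\dim A$ slopes of $A[p^\infty]$.

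\begin{theorem}
Let $A$ be an abelian variety of dimension at most $5$ over $k$. The following are equivalent:
\begin{enumerate}
\item[(a)] the slopes of $H^3(A)$ lie in $[1,2]$;
\item[(b)] there are an abelian variety $J$ over $k$ and an algebraic correspondence inducing an isomorphism $H^1(J)(-1)\to H^3(A)$.
\end{enumerate}
\end{theorem}

For a threefold, (a) says that the $p$-rank is at most $1$.

\begin{corollary}
Let $A$ and $J$ be as in 1.5(b), with $3\leq g=\dim A\leq5$ and $\fg(A)=\mathfrak{gsp}_{2g}$. Then the Tate conjecture holds for $A^s\times J^t$ for all $s,t\geq0$, although $A\times J$ has Tate classes outside the algebra generated by divisors.
\end{corollary}

Such $A$ exist for every $p$ and for $g=3,4,5$ (see A.5). There is nothing similar in characteristic zero, where $H^{3,0}(A)\neq0$.

\begin{corollary}
Let $X$ be a smooth projective curve of genus $3$ over $k$, of $p$-rank at most $1$. Then a nonzero multiple of the Ceresa cycle $X-(-1)_*X$ is algebraically equivalent to zero in the Jacobian of $X$.
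\end{corollary}

\begin{remark}
The cycles in 1.5 come from complete families of curves whose Jacobians are all isogenous. The intersection number that shows them to be nonzero is, up to a constant, the height of the Gross--Schoen cycle (Zhang 2010). Over finite fields, N.~Li (2026) has used families of abelian threefolds and this height to construct algebraic classes.
\end{remark}

\section{Proofs}

\subsubsection*{Proof of 1.2}
We use the usual coordinates for the weights of $\fs$. Those of $V$ are $0$ and the $\pm e_i$, and those of $S$ are the $\frac12(\pm e_1\pm\cdots\pm e_m)$. All $\fs$-modules are self-dual. Call an irreducible module \emph{spinorial} if its weights are not in $\Z^m$. Its weights then include those of $S$.

Fix $C$. Spread $A$ and $C$ out to abelian schemes over a variety over a finite field, and choose a closed point at which $A$ has positive $p$-rank. Some power $\pi$ of the Frobenius element at this point lies in a maximal torus of the monodromy group of $A\times C$. Say that $\pi$ is a $q$-Frobenius, and fix a $p$-adic valuation on the algebraic numbers in $\Qlb$. Then
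\[
\chi\mapsto\operatorname{ord}\chi(\pi)/\operatorname{ord}q
\]
is a rational cocharacter of the torus, whose eigenvalues on $H^1(A\times C)$ are the slopes of the fibre. Let $\nu=(\nu_1,\ldots,\nu_m)$ be its component in $\fs$, with coordinates chosen so that $\nu_1\geq\cdots\geq\nu_m\geq0$. The slopes on $H^1(A)$ are the numbers $\frac12(1\pm\nu_1\pm\cdots\pm\nu_m)$, and the smallest is $0$. Hence
\begin{equation}\label{sum}
\nu_1+\cdots+\nu_m=1.
\end{equation}

For a nonzero $\fs$-module $U$, let $|U|$ be the largest eigenvalue of $\nu$ on $U$. Then $|U\otimes U'|=|U|+|U'|$, and $|U|>0$ unless $\fs$ acts trivially. By \eqref{sum}, $|S|=\frac12$, and $|U|\geq\frac12+\nu_1$ for every other spinorial $U$. An irreducible $\fg(A\times C)$-submodule of $H^1(C)$ is the tensor product of an $\fs$-module $U$ with a module for the complementary ideal. Since the slopes lie in $[0,1]$, any two eigenvalues of $\nu$ on $U$ differ by at most $1$. As $U$ is self-dual, we obtain
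\begin{equation}\label{half}
|H^1(C)|\leq\tfrac12.
\end{equation}

Now choose a lift of $C$, and let $\fm$ be the Lie algebra of its Mumford--Tate group, acting on $H^1(C)$. By A.1, $\fs$ acts through a homomorphism to $\fm^{\mathrm{der}}$. For a simple factor $\fn$ of $\fm^{\mathrm{der}}$, let $\mathcal U(\fn)$ be the set of nontrivial irreducible $\fn$-modules occurring in $H^1(C)$. We regard them as $\fs$-modules through the projection $\varphi\colon\fs\to\fn$. Each irreducible $\fm^{\mathrm{der}}$-submodule of $H^1(C)$ has the form $\bigotimes_{\fn}U_{\fn}$, and \eqref{half} gives
\begin{equation}\label{budget}
\sum_{\fn}|U_{\fn}|\leq\tfrac12.
\end{equation}
In particular, $|U|\leq\frac12$ for all $U\in\mathcal U(\fn)$. Call $\fn$ \emph{spinorial} if some $U\in\mathcal U(\fn)$ has a spinorial constituent.

\begin{lemma}
Let $\fn$ be spinorial and let $x\in\fs$. Then every $U\in\mathcal U(\fn)$ contains $S$. Moreover, there is a $y_{\fn}\in\fn$ that acts on every $U\in\mathcal U(\fn)$ as $x$ on the $S$-isotypic component and as $0$ on the others.
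\end{lemma}

\begin{proof}
We go through the three cases of A.1.

(I) Here $\mathcal U(\fn)\subset\{W,W^\vee\}$. The module $W$ has a spinorial constituent, which is $S$ because $|W|\leq\frac12$. Let $\epsilon$ be the projector of $W$ onto its $S$-isotypic component, and put $y_{\fn}=\varphi(x)\epsilon$. This has trace zero. Distinct isotypic components are orthogonal for any $\fs$-invariant bilinear form, and so $y_{\fn}$ preserves such a form. Thus $y_{\fn}\in\fn$.

(II) Here $\mathcal U(\fn)$ consists of exterior powers of $W$, and includes some $\bigwedge^jW$ with $2\leq j\leq\dim W-2$. As $\fn$ is spinorial, $W$ has a spinorial constituent. The two largest eigenvalues of $\nu$ on $W$ are therefore at least $\frac12$ and $\frac12-\nu_m>0$. The eigenvalues on $W$ are symmetric about $0$, and so $|\bigwedge^jW|>\frac12$. This case does not occur.

(III) Here $\fn=\mathfrak{so}(W)$, and each $U\in\mathcal U(\fn)$ is a spin or half-spin module. Let $r=[\frac12\dim W]$, and let $a_1\geq\cdots\geq a_r\geq0$ be the $r$ largest eigenvalues of $\nu$ on $W$. Then
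\[
1\geq2|U|=a_1+\cdots+a_{r-1}\pm a_r,
\]
and the sign can be taken to be $+$ when $0$ is an eigenvalue.

Suppose that $W$ has a spinorial constituent. Then $r\geq2^{m-1}\geq m+3$, and the $m+1$ numbers $\frac12,\frac12-\nu_1,\ldots,\frac12-\nu_m$ occur among the eigenvalues, counted with multiplicity. Hence
\[
2|U|\geq a_1+\cdots+a_{m+1}\geq\tfrac12(m-1)>1,
\]
a contradiction. So the weights of $W$ lie in $\Z^m$. In particular $0$ is a weight, and $2|U|$ is the sum of the positive eigenvalues of $\nu$ on $W$. Each nontrivial constituent of $W$ has the weights $e_1,\ldots,e_m$, which contribute $1$ to this sum. One that is not $V$ also has the weight $e_1+e_2$. It follows that $W$ is the sum of one copy of $V$ and a trivial module. Then every $U\in\mathcal U(\fn)$ is a sum of copies of $S$, and we take $y_{\fn}=\varphi(x)$.
\end{proof}

Let $y=\sum y_{\fn}$, the sum being over the spinorial factors. We claim that $y$ acts on $H^1(C)$ as $(x,0)$. Consider an irreducible submodule $\bigotimes U_{\fn}$. If $U_{\fn}\in\mathcal U(\fn)$ for some spinorial $\fn$, then $|U_{\fn}|=\frac12$. By \eqref{budget}, $\fs$ acts trivially on the other tensor factors, and by the lemma so do the other spinorial factors of $\fm^{\mathrm{der}}$. The claim for this submodule now follows from the lemma. In the remaining case $y$ acts as $0$, and so does $(x,0)$, because all the weights of the submodule lie in $\Z^m$.

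Thus $(x,0)$ acts as an element of $\fm^{\mathrm{der}}$, and it kills the specializations of the Hodge classes on the lift. Both $C$ and the lift were arbitrary.

A divisor class is an $\fs$-invariant element of $\bigwedge^2H^1(C)$. It has no component in $H^1(C)'\otimes H^1(C)''$, and so $(x,0)$ kills it. The action of $(x,0)$ commutes with pull-backs. It is zero on the top cohomology group, because its trace on $H^1(C)$ is zero, and so by Poincar\'e duality it also commutes with push-forwards. Therefore $(x,0)$ kills every class of Hodge origin. The same holds for $(x,x)$, and the theorem follows. \qed

\subsubsection*{Proof of 1.3}
We use the Shimura variety $\mathcal S$ over $\F$ described in A.2, with its abelian scheme $\mathcal A$ of relative dimension $g$, its Hodge line bundle $\omega$, and its sheaves $\mathcal V_l$ and $\mathcal V_{\cris}$. Let $Y^\circ$ be the locus of height $m$, and let $Y$ be its closure. The points of $Y\smallsetminus Y^\circ$ are supersingular, and they form the zero locus of a section $s$ of a positive power of $\omega$.

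\emph{Step 1: $Y$ is projective.} Since $\mathcal S$ is finite over a Siegel moduli scheme, it suffices to show that the abelian variety attached to a point of $Y$ over a discretely valued field has good reduction. The reduction is semistable, because of the level structure. Its toric rank is the rank on $H^1$ of the logarithm of the local monodromy, which is a nilpotent element of $\fs$. The closure of a nonzero nilpotent orbit contains the long root vectors, and these have rank $\frac14\dim S$ on $S$. Hence the toric rank is either $0$ or at least $g/2$. It is at most the $p$-rank of the generic fibre, which is at most $2^{1-m}g$. So it is $0$.

In particular $\omega$ is ample on $Y$, and every irreducible component of $Y$ contains a supersingular point.

\emph{Step 2: on each component $Y_1$ of $Y^\circ$, the Lie algebra $\fh$ of the geometric monodromy group of $\mathcal A$ is the full orthogonal algebra.} We follow the method of Chai 2005. The algebra $\fh$ is semisimple (Deligne 1980, 1.3.9, 3.4.1). If it were zero, the Newton polygon would be constant on the closure of $Y_1$, contrary to Step 1.

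The group $G(\Q_\ell)$ of A.2 acts on the tower of $\ell$-power level covers of $Y^\circ$. Let $\Gamma$ be the stabilizer of a component of the tower lying over $Y_1$, and let $K_\ell$ be the level subgroup at $\ell$. Then $\Gamma\cap K_\ell$ is the monodromy group, and so $\Gamma$ normalizes $\fh$. The set $\Gamma\backslash G(\Q_\ell)/K_\ell$ injects into $\pi_0(Y^\circ)$ and hence is finite. Because $\fh$ is semisimple, $\Gamma$ fixes a generator $v$ of the line $\bigwedge^{\dim\fh}\fh\subset\bigwedge\operatorname{Lie}G$ up to sign. Hence the orbit $G(\Q_\ell)v$ is bounded, and $v$ is fixed by every one-parameter unipotent subgroup. The orthogonal algebra is simple and isotropic over $\Q_\ell$, so it is generated by its nilpotent elements. Therefore $\fh$ is a nonzero ideal in it.

\emph{Step 3: a surface and a $p$-divisible group.} On a smooth connected quasi-projective variety of dimension at least $2$, a lisse $\ell$-adic sheaf has the same monodromy group as its restriction to a general hyperplane section. Indeed, the Frattini subgroup of the monodromy group is open, and one applies Bertini's theorem to the corresponding finite cover. So there is an irreducible closed surface $\Sigma\subset Y$ that meets $Y^\circ$ and has full monodromy there.

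A power of $s$, together with two other sections of the same power of $\omega$, defines a finite map $\Sigma\to\mathbb P^2$. The supersingular locus of $\Sigma$ is the inverse image of a line.

Let $\mathbb D$ be the covariant Dieudonn\'e functor. The generic slopes of the $F$-isocrystal
\[
\mathcal M=\mathcal V_{\cris}\otimes\mathbb D(E)[1/p]
\]
on $\Sigma$ are $\frac12$ and $\frac12\pm\frac1m$. We apply Proposition B.1 to a resolution of $\Sigma$. This gives a smooth connected projective surface $Z$, a surjection $Z\to\Sigma$, and a $p$-divisible group $\mathcal G$ on $Z$ with $\mathbb D(\mathcal G)[1/p]=\mathcal M$. Let $D\subset Z$ be the reduced supersingular locus. It is a connected curve (A.4). After blowing up, we may assume that it has normal crossings and smooth components $D_i$.

The bilinear form on $\mathcal V_{\cris}$ and the principal polarization of $E$ define a quasi-isogeny $\lambda\colon\mathcal G\to\mathcal G^\vee$. Choose $a\geq0$ such that $p^a\lambda$ is an isogeny.

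\emph{Step 4: an abelian scheme on $D$.} Let $\Lambda_i$ be the lattice of special endomorphisms of $\mathcal A|D_i$, and let $\Lambda_z$ be that of $\mathcal A_z$ for $z\in D(\F)$. Because of the level structure, and because $D_i$ is normal, all endomorphisms of the geometric generic fibre of $\mathcal A|D_i$ are defined over $D_i$. This fibre is supersingular, so for $z\in D_i$ the specialization map on endomorphisms becomes bijective after inverting $p$. By A.2(b),
\begin{equation}\label{special}
\Lambda_i[1/p]=\Lambda_z[1/p],\qquad\Lambda_i\otimes\Z_l=\mathcal V_l|D_i\quad(l\neq p),
\end{equation}
and $\Lambda_i$ trivializes the $F$-isocrystal $\mathcal V_{\cris}[1/p]$ on $D_i$.

Consequently the constant abelian scheme $E\otimes\Lambda_i$ over $D_i$ has isocrystal $\mathcal M|D_i$. By A.3, this identification comes from a quasi-isogeny between its $p$-divisible group and $\mathcal G|D_i$. We obtain an abelian scheme $\mathcal B_i$ over $D_i$ with
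\[
\mathcal B_i[p^\infty]=\mathcal G|D_i,
\]
together with a $p$-power quasi-isogeny to $E\otimes\Lambda_i$. The positive definite form on $\Lambda_i$ polarizes $E\otimes\Lambda_i$. After multiplication by $p^a$, this gives a polarization of $\mathcal B_i$ inducing $p^a\lambda$. By \eqref{special}, $T_l\mathcal B_i=\mathcal V_l\otimes T_lE$ for $l\neq p$. The sheaves $\mathcal V_l/N$ are constant on $Z$, so a trivialization of them and of $E[N]$ gives every $\mathcal B_i$ a level $N$ structure.

At a point $z\in D_i\cap D_j$, the fibres of $\mathcal B_i$ and $\mathcal B_j$ are both the abelian variety obtained in this way from $E\otimes\Lambda_z$ and $\mathcal G_z$. This identifies them, with their polarizations, level structures and $p$-divisible groups. So the maps from the $D_i$ to the fine moduli scheme $\mathcal N$ of polarized abelian varieties of the appropriate degree with level $N$ structure agree at the nodes. They define a map $D\to\mathcal N$, and hence an abelian scheme $\mathcal B_D$. The isomorphisms of finite flat group schemes also agree at the nodes, and so
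\begin{equation}\label{onD}
\mathcal B_D[p^\infty]=\mathcal G|D,\qquad T_\ell\mathcal B_D=(\mathcal V_\ell\otimes T_\ell E)|D.
\end{equation}

\emph{Step 5: extension to the surface.} By the Serre--Tate theorem, the pair $(\mathcal G,p^a\lambda)$ determines compatible lifts of $\mathcal B_D$ and its polarization to all infinitesimal neighbourhoods of $D$. The level structure lifts uniquely. This gives a morphism $\hat Z\to\mathcal N$, where $\hat Z$ is the completion of $Z$ along $D$.

Embed $\mathcal N$ in a projective space. The ratios of the coordinates are formal rational functions on $\hat Z$, and so by A.4 they are rational functions on $Z$. A rational function that lies in the completed local ring at a point is regular there. Hence the morphism extends to $U\to\mathcal N$ for some open $U\supset D$. Let $\mathcal B$ be the resulting abelian scheme on $U$. By A.4, $\pi_1(D)\to\pi_1(U)$ is surjective, and so \eqref{onD} extends to an isomorphism
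\begin{equation}\label{onU}
T_\ell\mathcal B\approx\mathcal V_\ell\otimes T_\ell E\quad\text{on }U.
\end{equation}

\emph{Step 6: the class.} Choose a smooth connected curve in $U\smallsetminus D$ with full monodromy, as in Step 3. Let $A$ and $B$ be the fibres of $\mathcal A$ and $\mathcal B$ at its geometric generic point. Then $A$ is of spin type, by Step 2 and A.2. By \eqref{onU}, the geometric monodromy algebra of $A\times B\times E$ is $\fs$, acting on $H^1(B)$ as $V\oplus V$ and trivially on $H^1(E)$. It is an ideal of $\fg(A\times B\times E)$, so this is the action defined in \S1.

Using polarizations, we regard the inclusion of $\mathcal V_\ell$ in $\End(H^1(A))$ as an element of $H^1(A)\otimes H^1(A)(1)\otimes\mathcal V_\ell$. By \eqref{onU}, $\mathcal V_\ell$ embeds in $H^1(B)\otimes H^1(E)(1)$. This defines $c$, and $c$ is fixed by $\pi_1(U)$.

Choose models of $U$, $\mathcal A$, $\mathcal B$ and $E$ over a finite field. Its Frobenius acts on the $\pi_1(U)$-invariants in $H^4(A^2\times B\times E)(2)$. The action can be computed at a point of $D$, where all the fibres are supersingular, and so it has finite order. Therefore $c$ is a Tate class.

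Finally, $(x,0)$ acts as $x$ on $H^1(A)$ and as $0$ on $H^1(B)$ and $H^1(E)$. So $(x,0)c$ corresponds to the map $V\to\End(H^1(A))$ that sends $v$ to Clifford multiplication by $xv$. This is nonzero when $x\neq0$. \qed

\subsubsection*{Proof of 1.1}
The field $k$ contains an algebraic closure of $\F_p(t)$. After base change to $k$, the variety $A$ of 1.3 is still of spin type and $c$ is still a Tate class. By 1.2, $c$ is not of Hodge origin. \qed

\subsubsection*{Proof of 1.5}
If (b) holds, spread everything out and compare Frobenius eigenvalues at a closed point where $A$ has its generic Newton polygon. This gives (a).

For the converse, we first note some properties of (b). Let $\gamma$ be the correspondence. Its transpose, composed with Lefschetz isomorphisms and their inverses, is an algebraic isomorphism $\delta\colon H^3(A)\to H^1(J)(-1)$; here we use Lieberman's theorem (Kleiman 1968, 2A11). Then $\delta\gamma$ comes from a unit of $\End(J)\otimes\Q$, and so $\gamma^{-1}$ is algebraic. Hence an algebraic projector of $H^3(A)$ cuts out an isogeny factor of $J$, and (b) passes to the isogeny factors of $A$.

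Property (b) also passes from the geometric generic fibre of an abelian scheme over a discrete valuation ring to its geometric special fibre. Indeed, after a finite extension $J$ has good reduction by the criterion of N\'eron--Ogg--Shafarevich, and $\gamma$ specializes. Finally, (b) descends from an algebraically closed extension of $k$ to $k$, by spreading out.

For $\dim A\leq2$, (b) is clear. For $3\leq\dim A\leq5$, (a) holds exactly when the list of slopes of $A$ that are less than $\frac12$ is one of
\[
\emptyset,\qquad(0),\qquad(\tfrac13,\tfrac13,\tfrac13),\qquad(\tfrac25,\tfrac25,\tfrac25,\tfrac25,\tfrac25).
\]
In each case the Newton polygon of $A\times E^{5-\dim A}$ lies on or above the polygon $\xi$ with slopes $0$, $1$, and $\frac12$ eight times. By A.5(a) and the remarks above, we may therefore assume that $(A,\theta)$ is a principally polarized fivefold with Newton polygon $\xi$ and with $\fg(A)=\mathfrak{gsp}_{10}$. In particular, $A$ is simple.

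\begin{lemma}
There are a smooth connected projective curve $T$, a smooth family $\pi\colon\mathcal C\to T$ of curves of genus $5$ with $\kappa=(\omega_{\mathcal C/T})^2>0$, and an isogeny $\operatorname{Jac}(\mathcal C/T)\to A\times T$ that pulls $\theta$ back to a multiple of the canonical polarization.
\end{lemma}

\begin{proof}
We have $A[p^\infty]=\mu_{p^\infty}\times\Q_p/\Z_p\times X$, where $X$ is principally polarized, of height $8$ and slope $\frac12$. Let $R$ be the projective fourfold of A.5(b), which parametrizes principally polarized groups quasi-isogenous to $X$. On replacing $X$ by the universal group, we obtain a principally polarized abelian scheme over $R$ that is quasi-isogenous to $A\times R$, compatibly with the polarizations. Let $u\colon R\to\mathcal A_5$ be its moduli map.

The Hodge bundle of this family is the sum of a trivial line bundle and the Hodge bundle of the family of supersingular fourfolds on $R$. By A.5(b,c), its Chern classes satisfy $\lambda_4=0$, $\lambda_2=\frac12\lambda_1^2$ and $\lambda_1\lambda_3=\frac18\lambda_1^4$, and $\lambda_1$ is ample. Let $\tau$ be the Torelli class of A.5(d). Then
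\[
\deg(\lambda_1\cdot u^*\tau)=\deg(144\lambda_1^2\lambda_2-96\lambda_1\lambda_3)=60\deg\lambda_1^4\neq0.
\]
The class $u^*\tau$ is supported on the inverse image of the Torelli locus. This closed set is therefore not finite, and it contains a complete curve. The Torelli map is proper. So, over a finite cover $T$ of that curve, the abelian scheme is the Jacobian of a family of stable curves of compact type. These curves are smooth because their Jacobians are simple. Noether's formula gives $\kappa=12\deg_T\lambda_1>0$.
\end{proof}

Write $\omega$ for $\omega_{\mathcal C/T}$, and let $e=8$ be its degree on the fibres. Let $f\colon\mathcal C\to A$ be the composite of $x\mapsto ex-\omega$ with the isogeny, and consider the algebraic correspondence
\[
\alpha=\pi_*f^*\colon H^3(A)\to H^1(T)(-1).
\]
Let $P\in H^1(A)\otimes H^1(A)(1)$ be the class of the Poincar\'e bundle on $A\times A$. The Poincar\'e bundle of a Jacobian is given, up to sign, by the Deligne pairing (Moret-Bailly 1985b, \S4). So on the threefold $\mathcal C\times_T\mathcal C$, the class $(f\times f)^*P$ is a nonzero rational multiple of
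\begin{equation}\label{Q}
Q=\langle ex-\omega,ey-\omega\rangle=e^2\Delta-e\Omega+\kappa F.
\end{equation}
Here $\Delta$ is the diagonal, $\Omega=\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega$, and $F$ is a fibre over $T$. From $\Delta|_\Delta=-\omega$ we find
\begin{gather*}
\Delta^3=\kappa,\quad\Delta^2\Omega=-2\kappa,\quad\Delta\Omega^2=4\kappa,\quad\Omega^3=6e\kappa,\\
\Delta^2F=-e,\quad\Delta\Omega F=2e,\quad\Omega^2F=2e^2.
\end{gather*}
Therefore
\[
Q^3=\kappa(e^6+6e^5+6e^4)+3\kappa(-e^5-2e^4)=e^5(e+3)\kappa\neq0.
\]

The class $P^3\in H^3(A)\otimes H^3(A)(3)$ is an algebraic correspondence from $H^7(A)$ to $H^3(A)$. Let $\beta\colon H^1(T)(-1)\to H^3(A)$ be the composite of $f_*\pi^*$ with it. If $P^3=\sum a_i\otimes b_i$, then
\begin{equation}\label{trace}
\operatorname{Tr}(\beta\alpha)=\pm\sum_i\int_T\alpha(a_i)\alpha(b_i)=\pm\int_{\mathcal C\times_T\mathcal C}(f\times f)^*P^3\in\Q^\times.
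\end{equation}

Next we show that $\alpha$ vanishes on $\theta\cdot H^1(A)$. On restricting \eqref{Q} to the diagonal, we see that $f^*\theta$ is a linear combination of $\omega$ and a fibre. For a divisor $L$ on $\mathcal C$, the map $a\mapsto\pi_*(L\cdot f^*a)$ on $H^1(A)$ is pull-back along the morphism $T\to A$ that sends $t$ to the sum of the points of $f_*(L_t)$. This map is zero when $L$ is a fibre. It is also zero for $L=\omega$, because the sum is then the image of $e\omega-e\omega=0$.

The decomposition $H^3(A)=H^3(A)_{\mathrm{prim}}\oplus\theta\cdot H^1(A)$ is into two nonisomorphic irreducible $\fg(A)$-modules, and the algebraic correspondence $\beta\alpha$ commutes with $\fg(A)$. By \eqref{trace}, $\beta\alpha$ is $b$ times the projector onto $H^3(A)_{\mathrm{prim}}$, for some $b\in\Q^\times$. Hence $b^{-1}\alpha\beta$ is an algebraic projector of $H^1(T)$. It defines an isogeny factor $J'$ of $\operatorname{Jac}(T)$, and $\beta$ induces an isomorphism
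\begin{equation}\label{prim}
H^1(J')(-1)\to H^3(A)_{\mathrm{prim}}.
\end{equation}
Thus (b) holds with $J=J'\times A$. \qed

\subsubsection*{Proofs of 1.6 and 1.7}
We saw above that the correspondence in 1.5(b) is an isomorphism of homological motives $h^1(J)(-1)\to h^3(A)$. So the motive of $A^s\times J^t$ is a direct summand of a sum of twists of motives of powers of $A$. When $\fg(A)=\mathfrak{gsp}_{2g}$, invariant theory shows that the Tate classes on these powers are generated by divisors. This proves the Tate conjecture for $A^s\times J^t$.

Let $J'$ be the isogeny factor of $J$ corresponding to $H^3(A)_{\mathrm{prim}}$. As $\Hom(A,J')=0$, the automorphism $(1,-1)$ of $A\times J'$ fixes all divisor classes. It changes the sign of the nonzero Tate class in $H^3(A)\otimes H^1(J')(2)$ given by \eqref{prim}. This proves 1.6.

Now let $A$ be the Jacobian in 1.7. The motives of abelian varieties are finite-dimensional, and so the isomorphism $h^1(J)(-1)\to h^3(A)$ lifts to an isomorphism of Chow motives (Kimura 2005, 7.5). By Beauville 1986, the part of $\mathrm{CH}^2(A)_\Q$ on which $(-1)_*$ acts as $-1$ is $\mathrm{CH}^2(h^3(A))$. This contains the Ceresa cycle. It is the image of $\operatorname{Pic}^0(J)_\Q$ under a correspondence, and so it consists of algebraically trivial classes. \qed

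\appendix

\section{The Results Used}

\subsection*{A.1. Mumford--Tate groups}
Let $\fm$ be the Lie algebra, over $\Qlb$, of the Mumford--Tate group of the generic fibre of a lift of $C$. It acts on $H^1(C)$, and its derived algebra kills the specialized Hodge classes.

We have $\fg(C)\subset\fm$. Indeed, by Deligne 1982, the lift is defined over a finitely generated normal subring of the valuation ring whose fundamental group fixes the Hodge classes defining $\fm$. Their specializations are therefore Tate classes.

For each simple factor $\fn$ of $\fm^{\mathrm{der}}$, some conjugate of the Hodge cocharacter has a nontrivial component in $\fn$, and it has only two weights on $H^1$. By Satake's classification (Deligne 1979, 1.3.7--1.3.9), the set $\mathcal U(\fn)$ of nontrivial irreducible $\fn$-modules in $H^1$ is then of one of the following types:
\begin{enumerate}
\item[(I)] $\fn$ is $\mathfrak{sl}(W)$, $\mathfrak{sp}(W)$ or $\mathfrak{so}(W)$, and $\mathcal U(\fn)\subset\{W,W^\vee\}$;
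\item[(II)] $\fn=\mathfrak{sl}(W)$, and $\mathcal U(\fn)$ consists of exterior powers $\bigwedge^jW$, at least one of which has $2\leq j\leq\dim W-2$;
\item[(III)] $\fn=\mathfrak{so}(W)$, and $\mathcal U(\fn)$ consists of spin or half-spin modules.
\end{enumerate}

\subsection*{A.2. Spin Shimura varieties}
Let $p$ be odd, let $L$ be a quadratic lattice of signature $(2m-1,2)$ that is self-dual at $p$, and let $G=\mathrm{GSpin}(L)$. Choose a neat level subgroup that is hyperspecial at $p$ and acts trivially on the Clifford algebra modulo $N$, where $N\geq3$ is prime to $p$. Let $\mathcal S$ be the fibre over $\F$ of the canonical integral model.

(a) The variety $\mathcal S$ is smooth of dimension $2m-1$, and is finite over a Siegel moduli scheme. It carries the Kuga--Satake abelian scheme $\mathcal A$, say of dimension $g$, with a level $N$ structure. The monodromy acts on $H^1$ through $G$, by a sum of copies of the spin representation. Clifford multiplication by $L$ gives saturated lisse subsheaves $\mathcal V_l\subset\End(T_l\mathcal A)$ for $l\neq p$, and a locally free subcrystal $\mathcal V_{\cris}\subset\End(\mathbb D(\mathcal A))$ with $\mathcal V_{\cris}[1/p]$ stable under Frobenius. These have rank $2m+1$ and carry quadratic forms. See Kisin 2010 and Madapusi Pera 2016, \S\S3--4.

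(b) An endomorphism of $\mathcal A$ is \emph{special} if its realizations lie in these sheaves. Over a connected base, this can be checked at one point. The special endomorphisms form a positive definite lattice (Madapusi Pera 2016, \S5). At a supersingular point of $\mathcal S(\F)$ this lattice has rank $2m+1$, and it spans every $\mathcal V_l$ and $\mathcal V_{\cris}[1/p]$ (Madapusi Pera 2015, 6.4; Howard and Pappas 2017, \S7).

(c) At a point that is not supersingular, the nonzero slopes of $\mathcal V_{\cris}$ are $\pm1/h$, each with multiplicity $h$, for an integer $1\leq h\leq m$ called the \emph{height}. The $p$-rank of $\mathcal A$ is then $2^{1-h}g$. The locus of height $h$ is a nonempty Ekedahl--Oort stratum, smooth of codimension $h-1$ and stable under the prime-to-$p$ Hecke correspondences. Its boundary consists of points of larger height and supersingular points (Shen and Zhang 2022; compare Ogus 2001). On the closure of an Ekedahl--Oort stratum, some positive power of the Hodge line bundle has a section vanishing exactly on the boundary (Goldring and Koskivirta 2019).

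\subsection*{A.3. Dieudonn\'e theory}
Over a smooth variety over $\F$, the functor $\mathbb D$ is an equivalence from $p$-divisible groups to Dieudonn\'e crystals (de Jong 1995, Main Theorem 1).

The functor sending a perfect $\F_p$-algebra $R$ to the set of finite projective submodules of $W(R)^r$ that contain $p^cW(R)^r$ is represented by the perfection of a projective scheme (Bhatt and Scholze 2017, Theorem 1.1).

\subsection*{A.4. Formal functions}
Let $Z$ be a normal irreducible projective surface, let $Z\to\mathbb P^2$ be a surjective morphism, and let $D$ be the inverse image of a line. Then $D$ is connected, by the theorems of Bertini and Zariski. Every formal rational function on the completion of $Z$ along $D$ is a rational function on $Z$ (Hironaka and Matsumura 1968, Theorems 2.7 and 3.3).

If $U\supset D$ is open, then $\pi_1(D)\to\pi_1(U)$ is surjective. To see this, apply the connectedness statement to the normalization of $Z$ in a connected finite \'etale cover of $U$.

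\subsection*{A.5. Siegel moduli spaces}
Let $\mathcal A_g$ be the stack of principally polarized abelian varieties of dimension $g$ in characteristic $p$, and let $\lambda_i$ be the Chern classes of its Hodge bundle $\mathbb E$.

(a) The points whose Newton polygon lies on or above a given symmetric polygon $\xi$ form the closure of the locus where it equals $\xi$ (Oort 2001). If $\xi$ is not supersingular, the geometric monodromy group on each component of this locus is open in $\mathrm{Sp}_{2g}(\Q_\ell)$ (Chai 2005).

(b) Let $X$ be a principally polarized $p$-divisible group of height $8$ and slope $\frac12$. An irreducible component $R$ of the reduced moduli space of principally polarized groups with a polarized quasi-isogeny to $X$ is projective. The universal group on $R$ is the $p$-divisible group of a family of abelian fourfolds, which maps $R$ finitely onto a component of the supersingular locus of $\mathcal A_4$ (Rapoport and Zink 1996, 2.32, 6.30). Hence $\dim R=4$ (Li and Oort 1998, 4.9), and $\lambda_1$ is ample on $R$.

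(c) With rational coefficients, $c(\mathbb E)c(\mathbb E^\vee)=1$ and $\lambda_g=0$ on $\mathcal A_g$ (van der Geer 1999).

(d) The Torelli map from the stack of stable curves of compact type of genus $5$ to $\mathcal A_5$ is proper. The push-forward of the fundamental class is
\[
\tau=144\lambda_1\lambda_2-96\lambda_3\in H^6(\mathcal A_5,\Q_\ell(3)).
\]
Over $\mathbb C$, the right-hand side is the tautological projection of $\tau$ (Faber 1999; for the projection on the open moduli space see Canning et al.\ 2024). The class $\tau$ is itself tautological in cohomology. Indeed, it has lowest weight, and so it comes from the intersection cohomology of the Satake compactification, which is tautological for $g\leq5$ (Hulek and Tommasi 2018, with the appendix by Ta\"\i bi). The identity passes to characteristic $p$ because the Torelli map is proper over $\Z$ and $\mathcal A_5$ has a smooth compactification over $\Z$ whose boundary has relative normal crossings.

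\section{From Isocrystals to $p$-Divisible Groups}

\begin{proposition}
Let $Z_0$ be a smooth connected projective surface over $\F$. Let $M$ be a finite locally free crystal on $Z_0$, with a Frobenius $F$ on $M[1/p]$ whose slopes at the generic point lie in $[0,1]$. Then there are a smooth connected projective surface $Z$, a surjection $f\colon Z\to Z_0$, and a $p$-divisible group $\mathcal G$ on $Z$ with $\mathbb D(\mathcal G)[1/p]\approx f^*M[1/p]$ as $F$-isocrystals.
\end{proposition}

\begin{proof}
For a perfect scheme $T$ over $Z_0$, let $M_T$ be the locally free $W(\mathcal O_T)$-module defined by $M$. Let $\bar K$ be an algebraic closure of the function field of $Z_0$. By the Dieudonn\'e--Manin theorem, there are a lattice $N$ and an integer $c$ with
\[
p^cM_{\bar K}\subset N\subset M_{\bar K},\qquad pN\subset FN\subset N.
\]

Cover $Z_0$ by finitely many open sets over whose perfections $M$ is free. For each of them, $N$ is a $\bar K$-point of the projective scheme of A.3. Choose a finite extension of the function field over which these points are defined. Let $Z$ be a smooth projective model of it on which they, and the map to $Z_0$, become morphisms. We obtain lattices on an open cover of $Z^{\mathrm{perf}}$ that agree generically, and hence a locally free lattice $N\subset M_{Z^{\mathrm{perf}}}$. It is stable under $F$ and $pF^{-1}$, because $W(R)=W(R)[1/p]\cap W(\operatorname{Frac}R)$ for a perfect domain $R$.

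It remains to descend $N$. Let $\operatorname{Spec}R$ be an affine open subset of $Z$, let $\tilde R$ be a smooth $p$-adically complete lift of $R$, and let $\sigma$ be a lift of Frobenius. We regard $M$ as an $\tilde R$-module with connection. The ring $W(R^{\mathrm{perf}})$ is the completion of $\varinjlim_\sigma\tilde R$, and it is faithfully flat over each term. The module $N/p^cM$ is finitely generated. So for large $n$, the lattice $N$ comes from a submodule $N_n\subset\sigma^{n*}M$ that contains $p^c\sigma^{n*}M$. By faithful flatness, $N_n$ is projective.

The map $\sigma^*$ on differentials is divisible by $p$. The connection on $\sigma^{(n+c)*}M$ therefore kills the generators $\sigma^{c*}(v)$, $v\in N_n$, modulo $p^c$. Hence it preserves $\sigma^{c*}N_n$, which thus defines a locally free subcrystal.

For a common large $n$, these subcrystals glue, because by faithful flatness they are determined by their values on the perfection. For the same reason they are stable under $F$ and $pF^{-1}$. After replacing $Z$ by the corresponding purely inseparable cover, we have a Dieudonn\'e crystal in $f^*M[1/p]$, and A.3 provides $\mathcal G$.
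\end{proof}

\bigskip\centerline{\textbf{Bibliography.}}
\medskip

Beauville, A., Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne, Math. Ann. 273, \textbf{1986}.

Bhatt, B., and Scholze, P., Projectivity of the Witt vector affine Grassmannian, Invent. Math. 209, \textbf{2017}.

Broe, M., and Jiang, R., The Tate conjecture for abelian fourfolds, arXiv:2611.30237, \textbf{2026}.

B\"ultel, O., Construction of abelian varieties with given monodromy, Geom. Funct. Anal. 15, \textbf{2005}.

Canning, S., Molcho, S., Oprea, D., and Pandharipande, R., Tautological projection for cycles on the moduli space of abelian varieties, arXiv preprint, \textbf{2024}.

Chai, C.-L., Monodromy of Hecke-invariant subvarieties, Pure Appl. Math. Q. 1, \textbf{2005}.

Deligne, P., Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques, Proc. Sympos. Pure Math. 33, Part 2, \textbf{1979}.

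Deligne, P., La conjecture de Weil II, Publ. Math. IH\'ES 52, \textbf{1980}.

Deligne, P., Hodge cycles on abelian varieties, in Lecture Notes in Math. 900, \textbf{1982}.

Faber, C., Algorithms for computing intersection numbers on moduli spaces of curves, with an application to the class of the locus of Jacobians, in New Trends in Algebraic Geometry, Cambridge, \textbf{1999}.

van der Geer, G., Cycles on the moduli space of abelian varieties, in Moduli of Curves and Abelian Varieties, Vieweg, \textbf{1999}.

Goldring, W., and Koskivirta, J.-S., Strata Hasse invariants, Hecke algebras and Galois representations, Invent. Math. 217, \textbf{2019}.

Hironaka, H., and Matsumura, H., Formal functions and formal embeddings, J. Math. Soc. Japan 20, \textbf{1968}.

Howard, B., and Pappas, G., Rapoport--Zink spaces for spinor groups, Compositio Math. 153, \textbf{2017}.

Hulek, K., and Tommasi, O., The topology of $\mathcal A_g$ and its compactifications (with an appendix by O. Ta\"\i bi), in Geometry of Moduli, Abel Symposia 14, \textbf{2018}.

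de Jong, A.J., Crystalline Dieudonn\'e module theory via formal and rigid geometry, Publ. Math. IH\'ES 82, \textbf{1995}.

Kimura, S.-I., Chow groups are finite dimensional, in some sense, Math. Ann. 331, \textbf{2005}.

Kisin, M., Integral models for Shimura varieties of abelian type, J. Amer. Math. Soc. 23, \textbf{2010}.

Kleiman, S., Algebraic cycles and the Weil conjectures, in Dix Expos\'es sur la Cohomologie des Sch\'emas, North-Holland, \textbf{1968}.

Krishnamoorthy, R., and P\'al, A., Rank 2 local systems and abelian varieties, Selecta Math. 27, \textbf{2021}.

Li, K.-Z., and Oort, F., Moduli of Supersingular Abelian Varieties, Lecture Notes in Math. 1680, \textbf{1998}.

Li, N., The Tate conjecture for powers of abelian fourfolds and the Hodge conjecture for powers of CM fourfolds, arXiv:2609.27916, \textbf{2026}.

Madapusi Pera, K., The Tate conjecture for K3 surfaces in odd characteristic, Invent. Math. 201, \textbf{2015}.

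Madapusi Pera, K., Integral canonical models for Spin Shimura varieties, Compositio Math. 152, \textbf{2016}.

Milne, J.S., Lefschetz motives and the Tate conjecture, Compositio Math. 117, \textbf{1999}.

Milne, J.S., The Tate conjecture for certain abelian varieties over finite fields, Acta Arith. 100, \textbf{2001}.

Moret-Bailly, L., Pinceaux de vari\'et\'es ab\'eliennes, Ast\'erisque 129, \textbf{1985a}.

Moret-Bailly, L., M\'etriques permises, in Ast\'erisque 127, \textbf{1985b}.

Ogus, A., Singularities of the height strata in the moduli of K3 surfaces, in Moduli of Abelian Varieties, Progr. Math. 195, \textbf{2001}.

Oort, F., Newton polygon strata in the moduli space of abelian varieties, in Moduli of Abelian Varieties, Progr. Math. 195, \textbf{2001}.

OpenAI, The rational Hodge conjecture for CM abelian varieties, preprint, github.com/openai/math, \textbf{2026}. For an exposition, see On the Hodge, Tate, and standard conjectures for abelian varieties, arXiv:2612.32557.

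Rapoport, M., and Zink, Th., Period Spaces for $p$-divisible Groups, Ann. of Math. Studies 141, \textbf{1996}.

Shen, X., and Zhang, C., Stratifications in good reductions of Shimura varieties of abelian type, Asian J. Math. 26, \textbf{2022}.

Zhang, S.-W., Gross--Schoen cycles and dualising sheaves, Invent. Math. 179, \textbf{2010}.

\end{document}
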